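\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\im}{im}
\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\barQl{{\overline{\mathbb Q}_l}}
\newcommand\CB{\mathcal B}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Springer fibres and log-concavity]
{Betti numbers of Springer fibres and log-concavity in orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
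Let $u$ be a unipotent element of a connected reductive group $G$ and let
$\CB_u$ be its Springer fibre. We prove that the even Betti numbers of
$\CB_u$ need not form a log-concave sequence. For $G=\SO_{2n+1}$ in odd
characteristic there are counterexamples for every $n\ge 11$. If
$\dim\CB_u$ is bounded and $n$ is large, then log-concavity holds precisely
when $u$ has a Jordan block of size at least $2n-3$, a condition met by only
five classes. Moreover, in both odd and even orthogonal groups a single
Springer fibre can violate log-concavity in arbitrarily many degrees. The
proofs rest on counting stable isotropic flags over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a unipotent element of $\GL_n$ and let $\CB_u$ be the variety of
complete flags fixed by $u$. Its odd cohomology vanishes, and its even Betti
numbers $\beta_0,\beta_1,\dots$ are the coefficients of a Green polynomial.
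They are easy to compute by recursion, but the shape of the sequence is not
well understood. L.~Fresse, R.~Mansour and A.~Melnikov studied the question
of whether it is unimodal, and they proved that it is when the Jordan type
of $u$ is a hook, has two rows, or has two columns, see \cite{FMM}.

The Springer fibre $\CB_u$ is defined for any connected reductive group $G$,
and it is natural to ask whether its Betti numbers always have the stronger
property of being \emph{log-concave}, that is, whether
\begin{equation}\label{eq:lc}
\beta_{i-1}\beta_{i+1}\le\beta_i^2\qquad\text{for all } i\ge1.
\end{equation}
This holds for $u=1$ in every type, since the Poincar\'e polynomial of the
flag variety is a product of polynomials $1+z+\dots+z^e$ (cf.\
\cite{stanley}). For $\GL_n$, T.~Gui has conjectured an equivariant
refinement of this case \cite{gui}. The analogous statement for toric
hyperk\"ahler varieties is also true, by work of T.~Hausel and B.~Sturmfels
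\cite{HS} and of J.~Huh \cite{huh}.

In this paper we answer the question in the negative. For example, if
$u\in\SO_{23}$ has Jordan type $(17,5,1)$, then the even Betti numbers of
$\CB_u$ are
\[
1,\quad 11,\quad 56,\quad 286,
\]
and $11\cdot286>56^2$. In Theorem \ref{thm:three} we give explicit
counterexamples in $\SO_{2n+1}$ for all $n\ge11$.

Our principal result, Theorem \ref{thm:main}, shows that this behaviour is
the rule for Springer fibres of small dimension. Fix $d$ and let $n$ be
large. Then a unipotent $u\in\SO_{2n+1}$ with $\dim\CB_u\le d$ satisfies
\eqref{eq:lc} if and only if it has a Jordan block of size at least $2n-3$.
In particular, for $d\ge5$ no Springer fibre of dimension $d$ satisfies
\eqref{eq:lc}. In Theorem \ref{thm:many} we show that, in odd and in even
orthogonal groups, \eqref{eq:lc} can fail in any prescribed number of
degrees, and by any factor less than $2$.

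We stress that these results do not decide whether the Betti numbers are
always unimodal, nor whether \eqref{eq:lc} always holds for $G=\GL_n$.

\smallskip

The paper is organized as follows. In Section \ref{s:prelim} we recall that
the Betti numbers can be read off from the number of rational points of
$\CB_u$, and we prove two counting lemmas. We count flags by sorting them
according to their first line. This method is well established, see the work
of B.~Srinivasan \cite{srinivasan}, N.~Spaltenstein \cite{spaltenstein} and
T.~Shoji \cite{shoji83}. The closest earlier work is that of D.~Kim
\cite{kim}, who gives recursions for the Betti numbers in all classical
types.

In \S\ref{s:long} we determine the behaviour of the Betti numbers when one
Jordan block becomes long. If the other blocks span a space $W$ of dimension
$2m$, then the leading term of $\beta_m$ is twice what the pattern of
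$\beta_0,\dots,\beta_{m-1}$ predicts. The reason is that $W$ has two
families of maximal isotropic subspaces. In \S\ref{s:threeblocks} we obtain
a closed formula for the types $(2a+1,2b+1,1)$. The three theorems are
deduced in Section \ref{s:lc}. In an appendix we explain why the same
construction gives no new failure of \eqref{eq:lc} for $\GL_n$.

For background on unipotent classes and Springer fibres, the reader may
consult \cite{carter} and \cite{jantzen}.

\section{Preliminaries}\label{s:prelim}

\subsection{General notation for orthogonal groups}\label{s:notn}

Throughout, $p$ is an odd prime, $q$ is a power of $p$, and varieties are
taken over $\overline{\FF}_p$. An \emph{orthogonal pair} $(V,x)$ over a
field of characteristic $p$ consists of a finite-dimensional vector space
$V$ with a non-degenerate symmetric bilinear form $(\,,)$ and a
skew-adjoint nilpotent endomorphism $x$. We usually omit $x$ from the
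notation and we write $\perp$ for orthogonal direct sums. We call $V$
\emph{split} if it has a totally isotropic subspace of dimension
$\lfloor\frac12\dim V\rfloor$.

If $E$ is an $x$-stable totally isotropic subspace of $V$, then
$V_E=E^\perp/E$ is again an orthogonal pair, and it is split if $V$ is. We
put $\eps(V)=1$ if $\dim V$ is odd and $\eps(V)=2$ if $\dim V$ is even.

For $a\ge0$ and a non-zero scalar $\gamma$, let $J_a(\gamma)$ be the
orthogonal pair with basis $e_{-a},\dots,e_a$, where
\[
xe_i=e_{i+1}\quad(i<a),\qquad xe_a=0,\qquad
(e_i,e_j)=(-1)^i\gamma\,\delta_{i+j,0}.
\]
This is a single Jordan block of size $2a+1$. We abbreviate $J_a(1)$ to
$J_a$. For $a\ge1$ we have
$J_a(\gamma)_{\langle e_a\rangle}\cong J_{a-1}(\gamma)$.

The Cayley transform $u=(1+x)(1-x)^{-1}$ is a bijection from the
skew-adjoint nilpotent endomorphisms of $V$ to the unipotent elements of
$\SO(V)$. It preserves Jordan types and stable subspaces. Over
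$\overline\FF_p$, orthogonal pairs are classified by their Jordan types.
These are the \emph{orthogonal partitions}, namely those in which each even
part has even multiplicity. If $u\in\SO_{2n+1}$ has type
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, and $\lambda$ has $o(\lambda)$
odd parts, then
\begin{equation}\label{eq:dim}
\dim\CB_u=\tfrac12\bigl(\dim C_G(u)-n\bigr)
=\tfrac12\sum_i(i-1)\lambda_i-\tfrac14\bigl(o(\lambda)-1\bigr),
\end{equation}
see \cite[\S5.10, \S13.1]{carter}.

\subsection{Betti numbers and rational points}\label{s:betti}

Let $u\in\SO(V)$ be unipotent of type $\lambda$, and let $l\ne p$ be a
prime. We write
\[
\beta_i(\lambda)=\dim H^{2i}(\CB_u,\barQl),\qquad
P_\lambda(z)=\sum_i\beta_i(\lambda)z^i.
\]
As $\CB_u$ is connected, we have $\beta_0(\lambda)=1$.

We need the following known facts. The odd cohomology of $\CB_u$ vanishes,
and if $V$ and $u$ are defined over $\FF_q$, then each eigenvalue of
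Frobenius on $H^{2i}(\CB_u,\barQl)$ is $q^i$ times a root of unity. They
follow from the purity theorem of T.~A.~Springer \cite{springer} and the
polynomiality of Green functions, see \cite[\S6]{shoji87} and
\cite[\S3.3]{GR}.

For an orthogonal pair $V$ over $\FF_q$, let $f(V)$ be the number of flags
\[
E_1\subset E_2\subset\dots\subset E_r,\qquad
\dim E_i=i,\quad r=\lfloor\tfrac12\dim V\rfloor,
\]
of $x$-stable totally isotropic subspaces. The variety of such flags is
isomorphic to $\CB_u$ if $\dim V$ is odd, and to two disjoint copies of
$\CB_u$ if $\dim V$ is even. The Grothendieck trace formula therefore gives
the next lemma.

\begin{lem}\label{lem:betti}
Let $V\ne0$ be an orthogonal pair of type $\lambda$ over $\FF_{q_0}$. There
is a power $q_1$ of $q_0$ such that
$f(V\otimes\FF_q)=\eps(V)P_\lambda(q)$ for every power $q$ of $q_1$.
\end{lem}

\subsection{Two counting lemmas}

In this subsection all orthogonal pairs are over $\FF_q$. We write
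$\Lambda(V)$ for the set of isotropic lines in $\ker x$. For $\dim V\ge2$,
sorting flags by their first term gives
\begin{equation}\label{eq:first}
f(V)=\sum_{L\in\Lambda(V)}f(V_L).
\end{equation}
For instance, $f(J_a(\gamma))=1$.

\begin{lem}\label{lem:cong}
Let $V\neq0$ be an orthogonal pair.
\begin{itemize}
\item[(i)] If $\dim V\ge3$, then $|\Lambda(V)|\equiv1\pmod q$.
\item[(ii)] If $V$ is split, then $f(V)\equiv\eps(V)\pmod q$.
\end{itemize}
\end{lem}

\begin{proof}
The radical of the form on $\ker x$ is $\ker x\cap\im x$. Let $s$ be its
dimension. If $s\ge1$, then the radical contains $1+q+\dots+q^{s-1}$ lines,
and the number of other isotropic lines in $\ker x$ is divisible by $q^s$.
If $s=0$, then $x=0$ and $\Lambda(V)$ is the set of points of a smooth
quadric of positive dimension. Such a quadric has $1$ modulo $q$ points.
This proves (i).

Part (ii) is clear if $\dim V=1$. If $\dim V=2$, then $x=0$ and there are
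exactly two isotropic lines. The general case follows by induction from (i)
and \eqref{eq:first}.
\end{proof}

\begin{lem}\label{lem:rec}
Let $a\ge1$ and let $W$ be an orthogonal pair with $x^{2a}W=0$. Then
\[
f(J_a(\gamma)\perp W)=f(J_{a-1}(\gamma)\perp W)
+q\sum_{L\in\Lambda(W)}f(J_a(\gamma)\perp W_L).
\]
\end{lem}

\begin{proof}
Write $J=J_a(\gamma)$ and $V=J\perp W$. The set $\Lambda(V)$ consists of
$\langle e_a\rangle$ and, for each $L=\langle w\rangle\in\Lambda(W)$, the
$q$ lines $\langle w+ce_a\rangle$ with $c\in\FF_q$. By \eqref{eq:first} it
suffices to find an isometry of $V$ that commutes with $x$ and sends $w$ to
$w+ce_a$.

As a module for $\FF_q[x]/(x^{2a+1})$, the space $J$ is injective. So there
is a linear map $\phi:W\to J$ that commutes with $x$ and satisfies
$\phi(w)=ce_a$. Its adjoint $\phi^*:J\to W$ also commutes with $x$. We
extend both maps by zero to $V$ and put $y=\phi-\phi^*$, which is
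skew-adjoint.

Since $x^{2a}W=0$, we have $\phi(W)\subseteq xJ$. Hence $\phi\phi^*$ is
nilpotent, and therefore so is $y$. Further,
$\phi^*(e_a)=x^{2a}\phi^*(e_{-a})=0$, so that $yw=ce_a$ and $y^2w=0$. Thus
$(1+y/2)(1-y/2)^{-1}$ is an isometry with the required properties.
\end{proof}

\section{Rational points of orthogonal Springer fibres}\label{s:points}

\subsection{A long Jordan block}\label{s:long}

In this subsection we fix an orthogonal partition $\kappa$ with
$|\kappa|\ge2$, and we put $m=\lfloor|\kappa|/2\rfloor$. We let
$\eps_\kappa=2$ if $|\kappa|$ is even and $\eps_\kappa=1$ if $|\kappa|$ is
odd. For $a\ge m$, we write $\kappa[a]$ for the orthogonal partition
$(2a+1,\kappa_1,\kappa_2,\dots)$.

\begin{prop}\label{prop:long}
There exist $g_0,\dots,g_m\in\QQ[z]$, with $g_j(0)=1$ for $j<m$ and
$g_m=\eps_\kappa P_\kappa$, such that
\[
P_{\kappa[a]}(z)=\sum_{j=0}^m\binom{a-m+j-1}{j}z^jg_j(z)
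\qquad\text{for all } a>m.
\]
\end{prop}

\begin{proof}
Choose an orthogonal pair $W$ of type $\kappa$ over a finite field. After a
quadratic extension we may assume that $W$ and $J_0\perp W$ are split. Then
$J_a\perp W$ is split for all $a$. We put $\eps=\eps(J_0\perp W)$, so that
$\eps\,\eps_\kappa=2$.

Over any finite extension $\FF_q$ of this field, define
\[
N_a^j=\sum_{E_1\subset\dots\subset E_j}f(J_a\perp W_{E_j}),
\]
where the sum is over the flags of $x$-stable totally isotropic subspaces of
$W$ with $\dim E_i=i$. Thus $N_a^0=f(J_a\perp W)$, and $N_a^j=0$ for $j>m$.

For $a>m$ we have $2a>\dim W$, so Lemma \ref{lem:rec} applies to each
$W_{E_j}$ and gives $N_a^j=N_{a-1}^j+qN_a^{j+1}$. It follows that
$q^jN_a^j=\sum_{i\ge j}q^iN_{a-1}^i$. Iterating this $a-m$ times, we obtain
\begin{equation}\label{eq:iter}
f(J_a\perp W)=\sum_{j=0}^m\binom{a-m+j-1}{j}q^jN_m^j .
\end{equation}

The $j$th binomial coefficient in \eqref{eq:iter} is a polynomial of degree
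$j$ in $a$. So the equations for $a=m+1,\dots,2m+1$ can be solved for the
numbers $q^jN_m^j$, with rational coefficients that do not depend on $q$. By
Lemma \ref{lem:betti}, there are $h_0,\dots,h_m\in\QQ[z]$ and a prime power
$q_1$ such that
\[
q^jN_m^j=\eps\, h_j(q)\qquad\text{for all powers $q$ of $q_1$}.
\]
Now fix any $a>m$. By Lemma \ref{lem:betti} again, the left hand side of
\eqref{eq:iter} equals $\eps P_{\kappa[a]}(q)$ for infinitely many of these
$q$. Therefore
\[
P_{\kappa[a]}(z)=\sum_{j=0}^m\binom{a-m+j-1}{j}h_j(z),
\]
and it remains to examine the $h_j$.

Let $j<m$. A flag $E_1\subset\dots\subset E_j$ is built by $j$ choices of a
line, each made in a space of dimension at least $4$. So the number of these
flags is $1$ modulo $q$, by Lemma \ref{lem:cong}(i), and then
$N_m^j\equiv\eps\pmod q$ by Lemma \ref{lem:cong}(ii). Choose a positive
integer $D$ with $Dh_j\in\ZZ[z]$, and let $r(z)$ be the sum of the terms of
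degree at most $j$ in $\eps D(h_j(z)-z^j)$. Then $q^{j+1}$ divides $r(q)$
for arbitrarily large $q$, which forces $r=0$. Hence $h_j=z^jg_j$ with
$g_j(0)=1$.

Finally, let $j=m$. If $\dim W$ is even, then $W_{E_m}=0$ and each summand
of $N_m^m$ is $f(J_m)=1$. If $\dim W$ is odd, then $W_{E_m}$ is a
non-degenerate line, and Lemma \ref{lem:rec} shows that each summand is
$f(J_0\perp W_{E_m})=2$. In both cases $N_m^m=\eps f(W)$. By Lemma
\ref{lem:betti} we have $f(W)=\eps_\kappa P_\kappa(q)$ for infinitely many
powers $q$ of $q_1$, so $h_m=\eps_\kappa z^mP_\kappa$.
\end{proof}

Taking the leading term in $a$ of each coefficient, we get the following
corollary.

\begin{cor}\label{cor:limit}
As $a\to\infty$, we have
\begin{itemize}
\item[(i)] $a^{-i}\beta_i(\kappa[a])\to 1/i!$ for $0\le i<m$;
\item[(ii)] $a^{-m}\beta_{m+i}(\kappa[a])\to\eps_\kappa\beta_i(\kappa)/m!$
for $i\ge0$.
\end{itemize}
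In particular, if $|\kappa|=2m\ge4$, then
\begin{equation}\label{eq:jump}
\frac{\beta_{m-2}(\kappa[a])\,\beta_m(\kappa[a])}{\beta_{m-1}(\kappa[a])^2}
\longrightarrow\frac{2(m-1)}{m}.
\end{equation}
\end{cor}

\subsection{Three Jordan blocks}\label{s:threeblocks}

Next we calculate $P_\lambda$ exactly for one family. The recursions of
\cite{kim} also determine these polynomials, and we claim no novelty for the
formula itself. We write
\[
c(n,i)=\binom ni+\binom n{i-2}
\]
for the coefficient of $z^i$ in $(1+z^2)(1+z)^n$.

\begin{prop}\label{prop:three}
Let $a\ge b\ge0$, let $n=a+b+1$ and let $\lambda=(2a+1,2b+1,1)$. Then
\[
P_\lambda(z)=\sum_{i=0}^{b+1}c(n,i)z^i
+\left(\binom n{b+1}-\binom nb\right)z^{b+1}.
\]
\end{prop}

\begin{proof}
Let $q\equiv1\pmod4$ and let $\eta\in\FF_q$ be a non-square. For
$\gamma\in\{1,\eta\}$ put
$V_\gamma(a,b)=J_a(\gamma)\perp J_b(\gamma)\perp J_0$, and define $s(a,b)$
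and $t(a,b)$ by
\[
f(V_1(a,b))=s(a,b)+t(a,b),\qquad f(V_\eta(a,b))=s(a,b)-t(a,b).
\]
By Lemma \ref{lem:betti}, it suffices to show that
\begin{equation}\label{eq:st}
s(a,b)=\sum_{i=0}^{b+1}c(n,i)q^i,\qquad
t(a,b)=\left(\binom n{b+1}-\binom nb\right)q^{b+1}.
\end{equation}
We do this by induction on $n$.

First let $b=0$. A smooth conic has $q+1$ points, so $s(0,0)=1+q$ and
$t(0,0)=0$. The plane $J_0(\gamma)\perp J_0$ has two isotropic lines if
$\gamma=1$, and none if $\gamma=\eta$. So by Lemma \ref{lem:rec} both
$s(a,0)$ and $t(a,0)$ increase by $q$ when $a$ increases by $1$. This gives
\eqref{eq:st}.

Next let $a>b\ge1$. The only element of $\Lambda(J_b(\gamma)\perp J_0)$ is
$\langle e_b\rangle$, so Lemma \ref{lem:rec} gives
\[
f(V_\gamma(a,b))=f(V_\gamma(a-1,b))+qf(V_\gamma(a,b-1)).
\]
Now \eqref{eq:st} follows from Pascal's rule.

Finally, let $a=b\ge1$. For both values of $\gamma$ we have
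$V_\gamma(a,a)\cong(J_a\otimes M)\perp J_0$, where $M$ is a hyperbolic
plane. Hence $t(a,a)=0$, in agreement with \eqref{eq:st}. The isotropic
lines in $\ker x$ are the lines $e_a\otimes L$, where $L$ is any line in
$M$.

For each $\gamma\in\{1,\eta\}$, there are $(q-1)/2$ lines $L$ spanned by a
vector of norm $\gamma$. For such a line, $L^\perp$ is isometric to $L$, and
the corresponding subquotient is $V_\gamma(a,a-1)$. These lines contribute
$(q-1)s(a,a-1)$ to \eqref{eq:first}.

Now let $L=\langle v\rangle$ be one of the two isotropic lines of $M$, and
let $v'$ span the other, with $(v,v')=1$. The corresponding subquotient is
$V'\perp J_0$, where $V'$ has basis
\[
w_i=e_i\otimes v,\qquad w_i'=e_{i+1}\otimes v'\qquad(-a\le i\le a-1).
\]
The $w_i$ span a totally isotropic subspace, as do the $w_i'$, and we have
$(w_i,w_j')=-(w_i',w_j)=(-1)^i\delta_{i+j,-1}$. So $\SL_2(q)$, acting
simultaneously on all the pairs $(w_i,w_i')$, acts by isometries that
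commute with $x$. It is transitive on $\Lambda(V'\perp J_0)$, which consists
of the $q+1$ lines in $\langle w_{a-1},w_{a-1}'\rangle$. The line
$\langle w'_{a-1}\rangle$ has subquotient $(J_{a-1}\otimes M)\perp J_0$.
Altogether we obtain
\[
s(a,a)=(q-1)s(a,a-1)+2(q+1)s(a-1,a-1).
\]

We substitute \eqref{eq:st} on the right hand side. For $i\le a$, the
coefficient of $q^i$ is
\[
c(2a,i-1)-c(2a,i)+2c(2a,i)=c(2a+1,i).
\]
The coefficient of $q^{a+1}$ is $c(2a,a)+2c(2a-1,a)$. The polynomial
$(1+z^2)(1+z)^{2a-1}$ is palindromic of degree $2a+1$, so
$2c(2a-1,a)=c(2a,a+1)$. This coefficient is therefore $c(2a+1,a+1)$, which
completes the induction.
\end{proof}

\begin{exmp}\label{ex:small}
There are five orthogonal partitions $\kappa$ of an even integer
$|\kappa|\le4$. The polynomials $P_\lambda$ for $\lambda=(2a+1,\kappa)$ and
$a\ge1$ are listed in Table \ref{tab}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
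\begin{tabular}{|l|l|}
\hline
$\lambda$ & $P_\lambda(z)$\\
\hline\hline
$(2a+1)$ & $1$\\
$(2a+1,1^2)$ & $1+(2a+1)z$\\
$(2a+1,3,1)$ & $1+(a+2)z+(a+1)^2z^2$\\
$(2a+1,2^2)$ & $(1+z)\bigl(1+(a+1)z+a(a+2)z^2\bigr)$\\
$(2a+1,1^4)$ & $(1+z)^2\bigl(1+az+(a+1)^2z^2\bigr)$\\
\hline
\end{tabular}
\medskip
\caption{The classes of $\SO_{2n+1}$ with $\lambda_1\ge2n-3$}\label{tab}
\end{table}

The second and third rows are cases of Proposition \ref{prop:three}. For the
last two, let $W$ be split of type $(2^2)$ or $(1^4)$. Then $|\Lambda(W)|$
is $q+1$ or $(q+1)^2$ respectively, and each $W_L$ is a hyperbolic plane. So
Lemma \ref{lem:rec} gives
\[
f(J_a\perp W)=f(J_{a-1}\perp W)+q\,|\Lambda(W)|\,\bigl(1+(2a+1)q\bigr).
\]
The initial values $f(J_0\perp W)$ are $(1+q)^2$ and $(1+q)^2(1+q^2)$, and
summing over $a$ gives the stated polynomials.
\end{exmp}

\section{Log-concavity in orthogonal groups}\label{s:lc}

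We call $P_\lambda$ \emph{log-concave} if its coefficients satisfy
\eqref{eq:lc}.

\subsection{Explicit counterexamples}

\begin{thm}\label{thm:three}
Let $b\ge2$, let $a\ge b+6$ and let $\lambda=(2a+1,2b+1,1)$. Then
\[
\beta_{b-1}(\lambda)\beta_{b+1}(\lambda)>\beta_b(\lambda)^2.
\]
In particular, for every $n\ge11$ the group $\SO_{2n+1}$ has a Springer
fibre whose even Betti numbers are not log-concave.
\end{thm}

\begin{proof}
Let $n=a+b+1$ and $\beta_i=\beta_i(\lambda)$. First suppose that $b=2$, so
that $n\ge11$. By Proposition \ref{prop:three} we have $\beta_1=n$,
$\beta_2=(n^2-n+2)/2$ and $\beta_3=(2n^3-9n^2+13n)/6$. Hence
\[
12(\beta_1\beta_3-\beta_2^2)=(n-1)(n^3-11n^2+12)>0.
\]

Now suppose that $b\ge3$. Put $A=a+2$ and $e=A-b$, so that $e\ge8$, and let
\[
Y=A(A+1)+b(b-1),\qquad X=Y+A(e-2)-2e,\qquad Z=Y+2e+4.
\]
Then Proposition \ref{prop:three} gives
\[
(\beta_{b-1},\beta_b,\beta_{b+1})=\binom nb
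\left(\frac{bZ}{A(A+1)(A+2)},\ \frac{Y}{A(A+1)},\ \frac{X}{(b+1)A}\right).
\]
So we have to show that $b(A+1)XZ>(b+1)(A+2)Y^2$. Both $X$ and $Z$ exceed
$Y$, whence $XZ>Y(X+Z-Y)=Y\bigl(Y+A(e-2)+4\bigr)$. It therefore suffices to
prove that
\begin{multline*}
b(A+1)\bigl(A(e-2)+4\bigr)-(A+b+2)Y\\
=(e-6)b^3+(2e^2-9e-2)b^2+(e^3-5e^2-4e+4)b-e(e+1)(e+2)
\end{multline*}
is positive. For $e\ge8$ the coefficients of $b$, $b^2$ and $b^3$ are
positive, so this expression is at least its value at $b=3$. That value is
$2e^3-68e-168$, which is positive for $e\ge8$.
\end{proof}

The example in the introduction is the case $a=8$, $b=2$.

\subsection{Springer fibres of bounded dimension}

We can now prove our principal result.

\begin{thm}\label{thm:main}
Let $d\ge0$. There exists $n_0$ with the following property. Let $n\ge n_0$
and let $u\in\SO_{2n+1}$ be unipotent of type $\lambda$, with
$\dim\CB_u\le d$. Then $P_\lambda$ is log-concave if and only if
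$\lambda_1\ge2n-3$.

In particular, if $d\ge5$ and $n\ge n_0$, then no Springer fibre of
$\SO_{2n+1}$ of dimension $d$ has log-concave even Betti numbers.
\end{thm}

\begin{proof}
Suppose that $\lambda$ has $r$ parts, and let
$\kappa=(\lambda_2,\dots,\lambda_r)$. By \eqref{eq:dim} we have
\[
4d\ge\sum_{i=2}^r\bigl(2(i-1)\lambda_i-1\bigr)\ge|\kappa|.
\]
So there are only finitely many possibilities for $\kappa$, and it is enough
to treat each of them for large $n$. For $n>4d$ we have
$\lambda_1>\lambda_2$. Hence $\lambda_1=2a+1$ is odd, and $\kappa$ is an
orthogonal partition of $2m$, where $m=n-a$. The condition
$\lambda_1\ge2n-3$ says that $m\le2$.

If $m\ge3$, then the limit in \eqref{eq:jump} is at least $4/3$, so
$P_\lambda$ is not log-concave for large $n$.

If $m\le2$, then $P_\lambda$ appears in Table \ref{tab}. The first three
polynomials there are clearly log-concave. The last two have coefficient
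sequences
\begin{gather*}
(1,\ a+2,\ a^2+3a+1,\ a^2+2a),\\
(1,\ a+2,\ a^2+4a+2,\ 2a^2+5a+2,\ a^2+2a+1).
\end{gather*}
Both satisfy \eqref{eq:lc} for $i=1$. Comparing leading terms shows that
they satisfy it for $i\ge2$ when $a$ is large.

The final assertion holds because the polynomials in Table \ref{tab} have
degree at most $4$.
\end{proof}

\begin{rem}
The final assertion is not vacuous. For $d\ge1$ and $n\ge2d-1$, the Springer
fibre of type $(2n-2d+1,2d-1,1)$ has dimension $d$.
\end{rem}

\subsection{Failure in many degrees}

Corollary \ref{cor:limit} shows that adding a long block preserves the
failures of \eqref{eq:lc} that are already present. This allows us to
accumulate them.

\begin{thm}\label{thm:many}
Let $r\ge1$ and $1\le\theta<2$. For every sufficiently large $N$, odd or
even, there is a distinguished unipotent element of $\SO_N$ whose type
$\lambda$ satisfies
\begin{equation}\label{eq:defect}
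\beta_{i-1}(\lambda)\beta_{i+1}(\lambda)>\theta\,\beta_i(\lambda)^2
\end{equation}
for at least $r$ values of $i\ge1$.
\end{thm}

\begin{proof}
Let $I(\lambda)$ be the set of $i\ge1$ for which \eqref{eq:defect} holds.
Choose $m_0\ge3$ with $2(m_0-1)/m_0>\theta$.

Let $\kappa$ be an orthogonal partition with
$m=\lfloor|\kappa|/2\rfloor\ge m_0$, and let $a$ be sufficiently large. By
Corollary \ref{cor:limit}(ii), the set $I(\kappa[a])$ contains
$m+I(\kappa)$. If $|\kappa|$ is even, then by \eqref{eq:jump} it also
contains $m-1$.

We start from $(2m_0-1,1)$ and repeatedly add a sufficiently long odd block.
The parity of the size changes at each step. So the number of elements of
$I$ never decreases, and it increases at the first, third, fifth, \dots\
steps. After $2r-1$ steps we have a partition of an odd integer $N$ with
$|I|\ge r$. The last block added may have any sufficiently large odd size,
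so all large odd $N$ occur. One further step gives all large even $N$.

All these partitions have distinct odd parts, so the corresponding classes
are distinguished.
\end{proof}

\begin{rem}
The examples of Theorem \ref{thm:three} are unimodal. Indeed, the
coefficients in Proposition \ref{prop:three} are weakly increasing, because
$b+1\le(n+1)/2$. We know of no Springer fibre whose even Betti numbers are
not unimodal.
\end{rem}

\appendix

\section{The $\GL_n$ case}

In this appendix $\beta_i(\lambda)$ and $P_\lambda$ refer to the Springer
fibre of Jordan type $\lambda$ in a general linear group. The polynomial
growth of these Betti numbers has been studied by A.~Mbirika and J.~Tymoczko
\cite{MT}. We record the analogue of Corollary \ref{cor:limit}.

\begin{prop}
Let $\kappa$ be a partition of $m\ge1$ and let
$\lambda=(a,\kappa_1,\kappa_2,\dots)$. As $a\to\infty$, we have
$a^{-i}\beta_i(\lambda)\to1/i!$ for $i\le m$, and
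$a^{-m}\beta_{m+i}(\lambda)\to\beta_i(\kappa)/m!$ for $i\ge0$.
\end{prop}

\begin{proof}
For an $\FF_q$-space $W$ with a nilpotent endomorphism $x$, let $f(W)$ now
be the number of complete $x$-stable flags. Let $K_a$ be a Jordan block of
size $a>m$, and suppose that $\dim W\le m$. With $\phi:W\to K_a$ chosen as
in Lemma \ref{lem:rec}, the automorphisms $1+\phi$ show that
\[
f(K_a\oplus W)=f(K_{a-1}\oplus W)+q\sum_Lf(K_a\oplus W/L),
\]
where $L$ runs over the lines of $W$ killed by $x$.

The number of lines in any non-zero $\FF_q$-space is $1$ modulo $q$, and
$f(K_m)=1$. So the argument for Proposition \ref{prop:long} gives
\[
P_\lambda(z)=\sum_{j=0}^m\binom{a-m+j-1}{j}z^jg_j(z),
\]
now with $g_j(0)=1$ for all $j$ and $g_m=P_\kappa$. The limits follow.
\end{proof}

Thus for $\GL_n$ there is no factor $2$ in degree $m$, and \eqref{eq:lc}
holds for $1\le i\le m$ once $a$ is large. If $P_\kappa$ satisfies
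\eqref{eq:lc} strictly in degree $i$, then so does $P_\lambda$ in degree
$m+i$, for large $a$.

\end{document}
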